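# Theory of the nonlinearity exponents in fibrillar conducting polymers

Claude

*Autonomous unpublished manuscript*

## Abstract

The field-dependent conductivities of lightly doped conducting polymers collapse onto one curve, and the onset field follows a power law, $F_o\sim\sigma_0^{\,x}$, in the Ohmic conductivity. The exponent is nonuniversal and takes either sign. We derive these facts in a three-dimensional model of fibrils that are cut by nonlinear tunnel barriers of random thickness and coupled by weak Ohmic hopping. The conductivity is determined at all fields up to constant factors, and one-parameter scaling is proved to become exact at weak coupling. Varying the hopping rate gives $x=(\theta+\eta)/(1-\theta)$, while varying the barrier density gives $x=-(1-\eta)/2$. Here $1/\theta$ is the mean barrier thickness in localization lengths, and $\eta=1/4$ for Glazman–Matveev barriers. We also obtain the length that sets the onset field and the high-field exponent $z$, and show when $z=1/x$ and when $z>1/x$. For highly coordinated fibrils, the $4/3$ power of a single barrier is shown to survive in the bulk.

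## I. INTRODUCTION

Many conducting polymers consist of well-conducting fibrils interrupted by disordered regions [1]. At light doping their Ohmic conductivity usually has the variable-range hopping (VRH) form $\sigma_0\propto\exp[-(T_0/T)^m]$, and it becomes field dependent at modest bias.

Talukdar et al. [2] found that the chordal conductivity $\sigma=J/F$ of four such polymers obeys

$$\frac{\sigma(F)}{\sigma_0}=G\!\left(\frac F{F_o}\right),\qquad F_o\propto\sigma_0^{\,x}, \tag{1}$$

where $\sigma(F_o)=2\sigma_0$ defines the onset field. Their exponents range from $-0.33$ to $0.51$. The value depends on the control parameter: polypyrrole films gave $x_T=0.228$ when temperature was varied and, tentatively, $x_D\approx-0.3$ when disorder was varied. The scaling function was fitted by the Glazman–Matveev (GM) series [3], although that series describes a single thin barrier. The origin of the exponent, its negative values, the length behind $F_o$, and the success of the GM form in a bulk sample were left as open problems.

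In this paper we derive Eq. (1) from Kirchhoff's laws for a random network of fibrils. A carrier bypasses a sufficiently thick barrier by moving to another fibril. As hopping between fibrils freezes out, ever thicker and rarer barriers must be crossed. Their spacing controls both the Ohmic conductivity and the voltage on each of them, and eliminating it gives the power law.

Section II surveys earlier work. Section III defines the model and establishes two general properties. The results and their derivations are in Section IV. They are compared with experiment in Section V, and Section VI concludes.

## II. SURVEY OF EARLIER WORK: PHENOMENOLOGICAL AND THEORETICAL

### 1. Scaling analysis

Reference [2] postulated power-law relations among the GM coefficients and proposed $-1/2\le x\le3/4$. It also noted that a temperature-independent high-field law $\sigma\sim F^z$ is compatible with Eq. (1) only if $z=1/x_T$. Two of its systems nevertheless gave $z>1/x_T$.

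The analysis was later extended to manganites [4] and many other materials [5]. Bardhan et al. [5] reported $-1<x<1$ for strongly localized three-dimensional systems, with values near multiples of $0.08$. They derived the scaling for weakly localized films, but identified the strongly localized case as unsolved.

### 2. Multi-step tunneling

For $eV\gg k_BT$, a barrier of thickness $w$, in units of the localization length, conducts through chains of $n$ localized states [3]. Omitting powers of $w$, as in Ref. [2], channel $n$ contributes a conductance proportional to $e^{-y_nw}V^{p_n}$, where

$$y_n=\frac2{n+1},\qquad p_n=n-\frac2{n+1}. \tag{2}$$

For a single barrier this gives only the channel-dependent values $x=1/(n+2)$ [2]. The coefficients do not depend on temperature.

### 3. Percolation and random barriers

The idea that the spacing of critical resistors sets the onset field is due to Shklovskii [6]. In ordinary VRH that spacing is a power of $T$, and hence only a power of $\ln\sigma_0$. True powers of $\sigma_0$ are known for composites near their percolation threshold [7,8].

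Nonuniversal Ohmic exponents produced by broad barrier distributions are also well known [9–12]. In particular, the Ohmic exponent $(1-\theta)/(1+\theta)$ found below is that of the random-barrier chain [10,11], with the coupling between fibrils in place of the frequency.

The closest non-Ohmic theories concern single wires dominated by rare breaks [13–15]. They obtain apparent power laws in voltage and temperature. To our knowledge, none of these works derives Eq. (1) for a bulk medium with continuously variable exponents of both signs.

## III. MODEL

### A. Fibrils and barriers

The fibrils are lines parallel to the field, with label $k\in\mathbb Z^2$ and coordinate $s$. Each carries an independent Poisson process of barriers and is equipotential between them. The number per unit length of barriers thicker than $w\ge0$ is

$$\rho(w)=\nu e^{-\theta w},\qquad 0<\theta<1. \tag{3}$$

A barrier under voltage $v$ has the chordal conductance

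$$\Sigma_w(v)=\kappa\sum_{n=1}^N A_n(w)\,e^{-y_nw}\,|v/V_1|^{p_n}. \tag{4}$$

Here $N\ge2$, $0=p_1<p_2<\dots<p_N$, $y_1=1$ and $0<y_n\le1$. We exclude the finitely many values $\theta=y_n/(p_n+1)$.

The amplitudes $A_n(w)$ lie between positive constants and converge as $w\to\infty$, with $A_1(\infty)=1$. They can absorb direct tunneling. After relabeling $w$ by quantiles, they also absorb any thickness distribution whose tail is asymptotic to Eq. (3).

A thick barrier becomes non-Ohmic at $v\sim V_1e^{-\eta w}$, where

$$\eta=\max_{n\ge2}\frac{1-y_n}{p_n}. \tag{5}$$

Call a channel *leading* if $y_n+\eta p_n=1$. The Ohmic channel is always leading. Let $p$ and $P$ be the smallest positive and the largest $p_n$ among leading channels. Two cases are of particular interest:

- *GM barriers* obey Eq. (2). They have $\eta=1/4$ and $p=P=4/3$.
- *Fixed-shape barriers* have all $y_n=1$. Then $\eta=0$ and every channel is leading.

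Fibrils exchange current through an Ohmic conductance $g$ per unit length. Its dependence on temperature is arbitrary. We treat two geometries together. In the *array*, each fibril is coupled to its four neighbors, and no mean-field approximation is made. In the *felt*, each fibril is coupled to the mean potential $Fs$, as is appropriate when it touches many others.

### B. Bulk conductivity

Write the potential as $u_k(s)=Fs+\phi_k(s)$. We call it *admissible* if it is constant between barriers, $\phi$ is a translation-covariant function of the disorder, and $\sup_{[0,1]}|\phi_0|$ has finite moments of all orders.

Let $v$ be the jump of $u$ at a barrier. Let $D$ be the transverse voltage at the origin: $D=(\phi_{e_1}-\phi_0,\ \phi_{e_2}-\phi_0)$ in the array and $D=\phi_0$ in the felt. We write $\mathbb E$ for the disorder average, and $\langle\cdot\rangle$ for the mean sum over barriers per unit length of a fibril.

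Kirchhoff's laws are the stationarity conditions of

$$\mathcal E=\langle\Phi_w(v)\rangle+\frac g2\,\mathbb E|D|^2,\qquad \Phi_w(v)=\int_0^v\Sigma_w(v')\,v'\,dv'. \tag{6}$$

We define the bulk response per fibril by the standard variational formula for a stationary random medium [16]:

$$W(F)=\inf_{\rm admissible}\mathcal E,\qquad \sigma(F)=W'(F)/F. \tag{7}$$

We also need a *scale-free model*. It has $\nu=\kappa=V_1=1$, contains only the leading channels with amplitudes $A_n(\infty)$, and obeys Eq. (3) for all real $w$. Its admissible potentials jump only at barriers with $w\ge-K$, for some finite $K$. Lemmas 1 and 2 and Theorem 1 apply to both models.

Below, $C$ and $c$ are positive constants that depend only on $\theta$, the channel exponents and the bounds on $A_n$. The symbol $\asymp$ means equality up to such factors.

### C. Two general properties

The first property says that voltage which does not drop on thin barriers must appear between fibrils.

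**Lemma 1.** For every admissible potential and every thickness $h$,

$$F\le C\left[\langle|v|;\,w\le h\rangle+\rho(h)\,(\mathbb E|D|^2)^{1/2}\right]. \tag{8}$$

*Proof.* Take four fibrils at the corners of a unit square. Let $d_k(s)$ be the distance along fibril $k$ to its nearest barrier thicker than $h$. Put $Z=\sum_kd_k$ and $\chi_k=d_k/Z$. Then $\sum_k\chi_k=1$, each $\chi_k$ vanishes at the thick barriers of its fibril, and $|\chi_k'|\le5/Z$. The $d_k(0)$ are independent exponential variables of rate $2\rho(h)$, so $\mathbb EZ^{-2}=2\rho(h)^2/3$.

The stationary process $\sum_k\chi_k\phi_k$ has zero mean increment, and $\phi_k'=-F$ between barriers. Hence

$$F=\sum_k\langle\chi_kv\rangle+\mathbb E\sum_k\chi_k'\phi_k .$$

The first term is at most $4\langle|v|;w\le h\rangle$. In the felt, the Cauchy–Schwarz inequality bounds the second as claimed. In the array, first use $\sum_k\chi_k'=0$ to replace $\phi_k$ by $\phi_k-\phi_0$, which is a sum of at most two transverse voltages. ∎

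**Lemma 2.** $W$ is convex and differentiable, and

$$2W\le F^2\sigma\le(p_N+2)W. \tag{9}$$

For $g>0$, $\sigma$ is continuous and strictly increasing. Its limit at $F=0$ is the conductivity $\sigma_0$ of the network with only the Ohmic channel. With $\Delta=W/F^2-\sigma_0/2$,

$$2\Delta\le\sigma(F)-\sigma_0\le(p_N+2)\Delta. \tag{10}$$

*Proof.* Let $X$ be the space of pairs $\xi=(v,D)$ with norm

$$\sum_n\langle e^{-y_nw}|v|^{p_n+2}\rangle^{1/(p_n+2)}+(\mathbb E|D|^2)^{1/2},$$

omitting $D$ if $g=0$. It is reflexive, being a closed subspace of a product of $L^r$ spaces with $r\ge2$. The closure $\mathcal A_F$ of the admissible pairs is affine, and $\mathcal A_F=F\mathcal A_1$ for $F>0$. Since $\mathcal E$ is convex, continuous and coercive, it has a minimizer $\xi_F=(v_F,D_F)$ in $\mathcal A_F$.

$W$ is convex because admissible potentials combine linearly. Define

$$Q(\xi)=\langle\Sigma_w(v_F)v^2\rangle+g\,\mathbb E|D|^2 .$$

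The smooth function $t\mapsto\mathcal E(t\xi_F)$ lies above $W(tF)$ and touches it at $t=1$. Thus $W$ is differentiable, hence continuously so, and $F^2\sigma(F)=Q(\xi_F)$.

For $\zeta\in\mathcal A_1$, write $\mathcal E(F\zeta)=F^2\sum_nF^{p_n}\mathcal E_n(\zeta)$, including the transverse term in $\mathcal E_1$. Then

$$\sigma(F)=\sum_n(p_n+2)F^{p_n}\mathcal E_n(\xi_F/F), \tag{11}$$

which gives Eq. (9). As $F\downarrow0$, $W/F^2$ decreases to $\inf\mathcal E_1=\sigma_0/2$. Equation (10) follows from Eq. (11) and $\mathcal E_1\ge\sigma_0/2$.

For monotonicity we use a linear comparison medium, as in Ref. [17]. The first variation at $\xi_F$ shows that $(F'/F)\xi_F$ is the unique minimizer of $Q$ on $\mathcal A_{F'}$. Since $\Phi_w$ is strictly convex in $v^2$,

$$W(F')-W(F)\ge\tfrac12[Q(\xi_{F'})-Q(\xi_F)]\ge\tfrac12\sigma(F)(F'^2-F^2).$$

Equality throughout requires both $|v_{F'}|=|v_F|$ and $v_{F'}=(F'/F)v_F$. For $F'\ne F$ this means $v_F=0$. But Eq. (8) extends to $\mathcal A_F$ by Cauchy–Schwarz, because $\int_{w\le h}e^w\rho\,dw<\infty$. Letting $h\to\infty$ in it excludes $v_F=0$. Adding the strict inequality to its counterpart with $F$ and $F'$ exchanged proves the claim. ∎

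## IV. RESULTS

### A. Conductivity at arbitrary field

Suppose that all the voltage drops on barriers thicker than $w$. Coupling between fibrils and channel $n$ would then contribute conductivities of order

$$t_0(w)=\frac g{\rho^2},\qquad t_n(w)=\frac{\kappa e^{-y_nw}}{\rho}\left(\frac F{V_1\rho}\right)^{p_n},\qquad\rho=\rho(w). \tag{12}$$

Each $\ln t_n$ is linear in $w$ with nonzero slope. The slope is $2\theta$ for $n=0$ and $(p_n+1)\theta-y_n$ for $n\ge1$.

**Theorem 1.** In both geometries, uniformly in $F,g,\kappa,\nu,V_1>0$,

$$\sigma(F)\asymp M\equiv\min_w\ \max_{0\le n\le N}t_n(w). \tag{13}$$

The minimum is over $w\ge0$, or over all real $w$ in the scale-free model.

*Proof.* Let $h$ be the minimizing thickness. By Eq. (9), it suffices to show $W\asymp F^2M$.

*Upper bound.* Let $u_k(s)$ be $F$ times the position of the last barrier thicker than $h$ to the left of $s$. The jumps and $-\phi_k(s)$ are exponential variables of mean $F/\rho(h)$. Substitution in Eq. (6) gives $W\le CF^2\sum_nt_n(h)\le CF^2M$.

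*Lower bound.* Some increasing $t_i$ equals $M$ at $h$, since otherwise raising $h$ would lower the maximum. Likewise some decreasing $t_j$ equals $M$, unless $h$ is the endpoint $0$, in which case there are no thinner barriers.

Take any admissible potential and put $\varepsilon=\mathcal E/(F^2M)$. For $n\ge1$ let $r_n=p_n+2$ and $c_n(w)=\kappa e^{-y_nw}V_1^{-p_n}$. For a set $U$ of thicknesses, Hölder's inequality gives

$$\langle|v|;\,w\in U\rangle\le C\mathcal E^{1/r_n}\left[\int_Uc_n^{-1/(p_n+1)}\rho\,dw\right]^{1-1/r_n}.$$

The integrand equals $(F^{p_n}/t_n)^{1/(p_n+1)}$. For $n=j$ and $U=\{w\le h\}$, it decays exponentially away from $h$. Therefore

$$\langle|v|;\,w\le h\rangle\le CF\varepsilon^{1/r_j}.$$

If $i\ge1$, the same argument gives $\langle|v|;w>h\rangle\le CF\varepsilon^{1/r_i}$, and we use $\langle v\rangle=F$. If $i=0$, then $\rho(h)(\mathbb E|D|^2)^{1/2}\le F\sqrt{2\varepsilon}$, and we use Lemma 1, setting $r_0=2$. In either case

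$$1\le C(\varepsilon^{1/r_i}+\varepsilon^{1/r_j}),$$

so $\varepsilon\ge c$. ∎

### B. Exact one-parameter scaling

At zero field the optimal thickness $w_*$ solves $t_0=t_1$. It defines a length, a conductivity and a field:

$$w_*=\frac{\ln(\kappa\nu/g)}{1+\theta},\qquad \lambda=\frac{e^{\theta w_*}}\nu,\qquad \sigma_*=g\lambda^2,\qquad F_*=\frac{V_1e^{-\eta w_*}}\lambda. \tag{14}$$

Weak coupling means $w_*\to\infty$. Let $\Gamma(q)$ be the conductivity of the scale-free model with $g=1$ at field $q$, and put

$$x_g=\frac{\theta+\eta}{1-\theta}. \tag{15}$$

**Theorem 2.** The following statements hold in both geometries.

(a) $\Gamma$ is continuous, strictly increasing and unbounded, with $0<\Gamma(0)<\infty$. As $w_*\to\infty$, however $g,\kappa,\nu,V_1$ are varied,

$$\sigma(qF_*)/\sigma_*\to\Gamma(q) \tag{16}$$

uniformly on bounded intervals of $q$. With $q_0$ defined by $\Gamma(q_0)=2\Gamma(0)$,

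$$\sigma_0=[\Gamma(0)+o(1)]\left(g^{1-\theta}\kappa^{2\theta}\nu^{-2}\right)^{1/(1+\theta)}, \tag{17}$$

$$F_o=[q_0+o(1)]\,V_1\left[(g/\kappa)^{\theta+\eta}\,\nu^{1-\eta}\right]^{1/(1+\theta)}. \tag{18}$$

The curves therefore collapse onto $G(q)=\Gamma(q_0q)/\Gamma(0)$.

(b) If $P>1/x_g$, then $\Gamma(q)/q^{1/x_g}$ tends to a positive constant as $q\to\infty$. The collapse then extends to all fields well below the microscopic field $\nu V_1$:

$$\sup_{0\le F\le\epsilon\nu V_1}\left|\frac{\sigma(F)}{\sigma_*\Gamma(F/F_*)}-1\right|\to0\qquad(w_*\to\infty,\ \epsilon\to0). \tag{19}$$

*Proof.*

*Rescaling.* Choose a reference thickness $h\ge0$. Measure thickness from $h$, length in units of $1/\rho(h)$, and voltage in units of $V_1e^{-\eta h}$. Equation (7) becomes, exactly,

$$\sigma(F)=\frac\kappa\nu e^{-(1-\theta)h}\,S_h(q,\gamma),\qquad q=\frac{Fe^{(\theta+\eta)h}}{\nu V_1},\qquad\gamma=e^{(1+\theta)(h-w_*)}. \tag{20}$$

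Here $S_h$ is the conductivity of a network with coupling $\gamma$. Its barriers are those of the scale-free model with $w\ge-h$, and its amplitudes are

$$A_n(h+w)\,e^{-(y_n+\eta p_n-1)h}. \tag{21}$$

These tend to $A_n(\infty)$ for leading channels and to zero for the others. Write $W_h$ for the corresponding energy, and $S_\infty$, $W_\infty$ for the scale-free model.

*Convergence.* We claim that, for $q>0$,

$$S_{h_l}(q,\gamma_l)\to S_\infty(q,\gamma)\quad\text{if }h_l\to\infty\text{ and }\gamma_l\to\gamma\ge0. \tag{22}$$

The choice $h_l=\infty$ is allowed, so the claim includes continuity of $S_\infty$ in $\gamma$.

Fix an admissible potential of the scale-free model, jumping only at $w\ge-K$. It is a trial potential for every $h_l\ge K$. Any dependence on the absent barriers can be averaged out, which by convexity does not raise the energy. All its moments are finite, so Eq. (21) and dominated convergence apply. Optimizing over the potential gives $\limsup W_{h_l}\le W_\infty$.

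Conversely, take admissible near-minimizers for $h_l$, and set $v=0$ on the absent barriers. They belong to the set $\mathcal A_q$ of the scale-free model with coupling $\gamma$. They are bounded in its space $X$, since the $A_n$ are bounded below. Along a subsequence realizing $\liminf W_{h_l}$, extract a weak limit $\xi$. It lies in $\mathcal A_q$, which is closed and convex.

Now discard the non-leading channels and the barriers with $w<-K$, all of which have nonnegative energy. The remaining amplitudes converge uniformly. Weak lower semicontinuity, followed by $K\to\infty$, gives

$$\liminf W_{h_l}\ge\mathcal E(\xi)\ge W_\infty .$$

Thus the energies converge for every $q$. Pointwise convergence of convex functions to a differentiable limit implies convergence of their derivatives. This proves Eq. (22). The same argument with only the Ohmic channel covers $q=0$.

*Part (a).* Choose $h=w_*$, so that $\gamma=1$. Equations (20) and (22) give Eq. (16) pointwise. The convergence is locally uniform because the functions are monotone and the limit is continuous.

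Theorem 1 with $q\to0$ gives $0<\Gamma(0)<\infty$. It also shows that $\Gamma$ is unbounded: a bound on $t_0$ and $t_1$ confines $w$ to a finite interval, on which the nonlinear terms diverge with $q$. Strict monotonicity now gives $F_o/F_*\to q_0$. Substituting Eq. (14) yields Eqs. (17) and (18).

*Part (b).* Fields below $F_*$ are covered by (a). For $F=qF_*$ with $q\ge1$, choose $h=\ln(\nu V_1/F)/(\theta+\eta)$, which makes the rescaled field equal to one. Equation (20), and the same rescaling of the scale-free model, give

$$\frac{\sigma(F)}{\sigma_*}=q^{1/x_g}S_h(1,\gamma),\qquad\Gamma(q)=q^{1/x_g}S_\infty(1,\gamma),\qquad\gamma=q^{-\frac{1+\theta}{\theta+\eta}}.$$

The condition $P>1/x_g$ says precisely that $t_n$ increases with $w$ for the highest leading channel. In the scale-free model at unit field, this term and the decreasing term $t_1$ both equal $1$ at $w=0$. Theorem 1 therefore gives $S_\infty(1,\gamma)\ge c$, including $\gamma=0$ by continuity. Hence $\Gamma(q)/q^{1/x_g}\to S_\infty(1,0)>0$.

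By Eq. (22) and compactness, $S_h/S_\infty\to1$ uniformly for $\gamma\in[0,1]$. Since $F\le\epsilon\nu V_1$ forces $h\to\infty$ as $\epsilon\to0$, Eq. (19) follows. ∎

### C. Large-field exponent

Under the condition of Theorem 2(b), the high-field conductivity is asymptotically proportional to $(\kappa/\nu)(F/\nu V_1)^{1/x_g}$. It does not depend on $g$, and $z=1/x_g$.

For GM barriers this condition reads $x_g>3/4$. For smaller $x_g$, the non-leading channels take over at high field. Define

$$\theta_n=\frac{y_n}{p_n+1}=\frac2{n^2+2n-1},\qquad m_n=1+\frac{(n+1)(n+2)}2 .$$

**Corollary.** For GM barriers with $\theta_{n+1}<\theta<\theta_n$ and $n<N$,

$$\sigma\asymp\frac\kappa\nu\left(\frac F{\nu V_1}\right)^z,\qquad z=\frac{2n+2-\theta m_n}{1+\theta m_n}, \tag{23}$$

on an interval $F_1\le F\le\nu V_1$, where $F_1\to0$ as $g\to0$. One has $z=1/x_g$ if $x_g>3/4$, and $z>1/x_g$ if $x_g<3/4$.

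*Proof.* By Eq. (2), $t_{j+1}\ge t_j$ exactly when $F/(V_1\rho)\ge e^{-w/m_j}$. Choose $w\ge0$ so that equality holds for $j=n$, that is,

$$F=\nu V_1e^{-(\theta+1/m_n)w}.$$

Since $m_j$ increases with $j$, the terms $t_n=t_{n+1}$ are the largest channel terms there. Their slopes have opposite signs. They therefore give the minimum in Eq. (13) whenever $t_0\le t_n$, a condition that defines $F_1$.

The identity $y_nm_n+p_n=2n+2$ gives $t_n=(\kappa/\nu)e^{[\theta-(2n+2)/m_n]w}$, which is Eq. (23). Finally,

$$z-\frac1{x_g}=\frac{(n-1)\,[4-(5n+4)\theta]}{2(1+\theta m_n)(1+4\theta)} .$$

This vanishes for $n=1$, which corresponds to $\theta>2/7$, or $x_g>3/4$. It is positive for $n\ge2$, because then $\theta<\theta_n\le4/(5n+4)$. ∎

### D. Initial departure from Ohm's law

The local voltages are unbounded random variables, so the bulk need not inherit the onset power of a single barrier. In the felt it does.

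**Theorem 3.** In both geometries, $\Gamma(q)-\Gamma(0)$ is at least a positive constant times $q^p$ for $q\le1$. In the felt,

$$G(q)=1+b\,q^p+o(q^p),\qquad 0<b<\infty. \tag{24}$$

For GM barriers, $p=4/3$.

*Proof.* We work in the scale-free model with $g=1$, and write $\mathcal E_{(p)}$ for the energy of the channel with power $p$. For $q\le1$,

$$\Delta(q)\ge q^p\inf_{\mathcal A_1}\left[\mathcal E_1-\tfrac12\Gamma(0)+\mathcal E_{(p)}\right].$$

The infimum is positive, by Lemma 2 applied to the network with only these two channels. Equation (10) gives the first assertion.

*Ohmic solution of the felt.* Keep the barriers with $w\ge-K$, where $K\ge0$, and apply unit field. The current $I(s)$ along a fibril satisfies $\phi=I'$ and $v=e^wI$, that is,

$$-I''+\sum_\beta e^{w_\beta}\,\delta(s-s_\beta)\,I=1, \tag{25}$$

where $\beta$ labels the barriers. We bound $I$ by a supersolution independent of $K$.

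Among the barriers with $w>0$, let $a_0$ be the first to the right of $0$, and $a_{-1}$ the first to the left of $-1$. Continue outward, each time taking the first such barrier more than one unit further away. The gaps $L_j=a_{j+1}-a_j$ are at least $1$, and each of their moments is bounded uniformly in $j$. Put

$$B_j=\sum_i(4/5)^{|i-j|}(L_i+L_{i-1}).$$

On $[a_j,a_{j+1}]$, let $\bar I$ be the linear interpolation of $B_j$ and $B_{j+1}$, plus $(s-a_j)(a_{j+1}-s)/2$. Since $B_{j\pm1}\le5B_j/4$, the jump in its slope at $a_j$ is

$$\frac{B_{j+1}-B_j}{L_j}+\frac{B_{j-1}-B_j}{L_{j-1}}+\frac{L_j+L_{j-1}}2\le B_j=\bar I(a_j).$$

Thus $\bar I$ is a positive supersolution of Eq. (25).

By the maximum principle, the solutions vanishing at $\pm R$ increase, as $R\to\infty$, to a solution $I\le\bar I$. This is the smallest nonnegative solution, so it is translation covariant. All its moments are bounded uniformly in $K$.

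The function $I+s^2/2$ is convex and nonnegative. On $[-1,2]$ it is at most $Y=2+I(-1)+I(2)$. On $[0,1]$ it follows that $I\le Y$, $|\phi|\le Y+1$ and $\sum v\le2Y$. Also $e^{-y_nw}v\le\max(v,I)$, because $0<y_n\le1$. Therefore, uniformly in $K$,

$$\langle e^{-y_nw}v^{p_n+2}\rangle\le\mathbb E(2Y)^{p_n+2}\le C. \tag{26}$$

This potential is admissible. For any variation $\psi$ with the same cutoff, stationarity of $I\psi$ gives $\langle e^{-w}v\,\delta v\rangle+\mathbb E\phi\psi=0$, where $\delta v$ is the jump of $\psi$. Hence it minimizes $\mathcal E_1$ at cutoff $K$. By Eq. (26), these minimizers have a weak limit point $\zeta_0\in\mathcal A_1$ as $K\to\infty$. It minimizes $\mathcal E_1$, and all $\mathcal E_n(\zeta_0)$ are finite.

*Expansion.* Put $\zeta_q=\xi_q/q$. Minimality of $\zeta_q$ and the first variation at $\zeta_0$ give

$$\mathcal E_1(\zeta_q-\zeta_0)+\sum_{n\ge2}q^{p_n}\mathcal E_n(\zeta_q)\le\sum_{n\ge2}q^{p_n}\mathcal E_n(\zeta_0).$$

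Thus $\zeta_q\to\zeta_0$ in the Ohmic energy norm. Fatou's lemma then gives $\liminf\mathcal E_{(p)}(\zeta_q)\ge\mathcal E_{(p)}(\zeta_0)$. Dividing the inequality by $q^p$ shows that $\mathcal E_{(p)}(\zeta_q)$ converges to this value and that every other term on the left is $o(q^p)$. By Eq. (11),

$$\Gamma(q)=\Gamma(0)+(p+2)\,\mathcal E_{(p)}(\zeta_0)\,q^p+o(q^p).$$

The coefficient is positive because Lemma 1 excludes $v=0$. ∎

## V. DISCUSSION

### A. Field scale and its length

The length behind $F_o$ is $\lambda$, the spacing of barriers that are easier to bypass than to cross. It is a power of $g$, whereas the hopping length is only a power of $\ln g$. This difference produces a true power law in $\sigma_0$.

The model also reconciles VRH at low bias with GM tunneling at high bias. Suppose that $g\propto\exp[-(T_g/T)^m]$ and that the barriers do not depend on temperature. Equation (17) is then a VRH law with the same $m$ and

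$$T_0=\left(\frac{1-\theta}{1+\theta}\right)^{1/m}T_g .$$

The nonlinearity nevertheless comes entirely from the barriers.

### B. Scaling function

For GM barriers, $G$ depends only on $\theta$ and the geometry, since $A_2(\infty)$ can be absorbed into the field unit. Neither the higher channels nor the distribution of thin barriers affects it. Each exponent $x_g$ thus carries its own scaling function.

In the felt, Eq. (24) gives a bulk term $b\,\sigma_0F_o^{-4/3}F^{4/3}$ in the scaling limit. This is the coefficient relation postulated in Ref. [2] for the lowest channel. Randomly oriented straight fibrils in a felt have conductivity $\int_0^1t^2\sigma(tF)\,dt$. This average preserves the collapse and all the exponents.

### C. Nonlinearity exponents

Let a control parameter change $\ln g$, $\ln\kappa$ and $\ln\nu$ at rates $\delta_g$, $\delta_\kappa$ and $\delta_\nu$, with $V_1$ fixed. Equations (17) and (18) give

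$$x=\frac{(\theta+\eta)(\delta_g-\delta_\kappa)+(1-\eta)\delta_\nu}{(1-\theta)\delta_g+2\theta\delta_\kappa-2\delta_\nu}. \tag{27}$$

The exponent therefore depends on the path of measurement, as Ref. [2] inferred from its data.

**Table I.** Exponents along four paths.

| Quantity varied | General $x$ | GM barriers | Fixed shape |
|---|---|---|---|
| Coupling $g$ | $\frac{\theta+\eta}{1-\theta}$ | $\frac{1+4\theta}{4(1-\theta)}$ | $\frac\theta{1-\theta}$ |
| Barrier density $\nu$ | $-\frac{1-\eta}2$ | $-\frac38$ | $-\frac12$ |
| Barrier prefactor $\kappa$ | $-\frac{\theta+\eta}{2\theta}$ | $-\frac12-\frac1{8\theta}$ | $-\frac12$ |
| $g$ and $\kappa$ in proportion | $0$ | $0$ | $0$ |

Identify the first row with $x_T$ and the second with $x_D$. Four consequences follow.

i) One material has $x_T>0$ and $x_D<0$, as observed in polypyrrole films. The measured $x_T=0.228$ requires $\eta<0.228$, and hence $x_D$ between $-0.50$ and about $-0.39$. The reported $-0.3$ has the right sign but a smaller magnitude. It rests on three films that also differ in $T_0$.

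ii) The exponent $x_T$ varies continuously with barrier thickness, so scaling by itself implies no quantization. For $\eta=0$, the measured values $0.158$, $0.228$, $0.33$ and $0.51$ correspond to mean thicknesses of $7.3$, $5.4$, $4.0$ and $3.0$ localization lengths. These are inferred values, not tests.

iii) The interval $[-1/2,3/4]$ is not a general constraint. GM barriers give $x_T>3/4$ for $\theta>2/7$. A negative $x_T$ arises when $\kappa$ falls faster than $g$ on cooling, and it can lie below $-1/2$. Such a path requires $w_*\gg1$ throughout, so it can cover arbitrarily many decades but cannot continue to $\sigma_0=0$.

iv) In the array, a uniform transverse field puts no voltage on the barriers, so $\sigma_\perp\propto g$. On cooling, $\sigma_\perp\propto\sigma_0^{\,\mu}$ with $\mu=(1+\theta)/(1-\theta)$. Eliminating $\theta$ and $\eta$ gives

$$x_T=\mu+(\mu+1)\,x_D. \tag{28}$$

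This relation has no adjustable parameter and can be tested on oriented samples.

### D. Final picture and remaining issues

The theorems concern the model of Section III, which neglects Joule heating and the resistance of the segments between barriers. Applying Eq. (2) also requires $k_BT\ll eV_1e^{-w_*/4}$, which restricts the GM case to a window of temperatures. If $V_1$ depends on temperature, Eq. (18) supplies the additional factor.

We have not fitted the measured curves. The GM case gives $z>1/x_T$, the sign of the discrepancy reported in Ref. [2], but not its size. For polydiacetylene, $x_T=0.51$ gives $z\approx2.2$ against the observed $3.6$. Positive exponents below $1/4$ require either $\eta<1/4$ or temperature-dependent barriers.

The observed zero exponent in a magnetic field follows only if the field rescales $g$ and $\kappa$ equally. The reported selection of even or odd channels is not explained. For the array, we have proved the lower bound in Theorem 3 but not the expansion (24).

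## VI. CONCLUSION

Weakly coupled fibrils with exponentially distributed tunnel barriers obey an asymptotically exact one-parameter scaling law. Their onset field is a power of the Ohmic conductivity, with the explicit exponent (27). That exponent is nonuniversal, depends on the control parameter, and takes both signs. The same model identifies the length behind the onset field and determines when the high-field relation $z=1/x$ holds. A measurement of the Ohmic anisotropy together with $x_T$ and $x_D$ would test the mechanism through Eq. (28).
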